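\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb}

\numberwithin{equation}{subsection}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Conf}{\mathrm{Conf}}
\newcommand{\dv}{\operatorname{div}}

\begin{document}
\title[Milnor fibers of star-shaped singularities]{On the Milnor fibers of star-shaped surface singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
N\'emethi and Popescu-Pampu proved that every Stein filling of the link of a cyclic quotient singularity is diffeomorphic to one of its Milnor fibers. We determine how far this extends to singularities whose resolution graph is a star of rational curves with $n\geq3$ arms and central weight $-b$. It holds for all singularities of type $(n,b)$ exactly when $b\geq n+2$, or $b=n+1\leq6$, or $b=n\leq4$. In particular it holds for every star-shaped rational singularity with reduced fundamental cycle and at most four arms, whatever its multiplicity and its analytic structure. The number four is optimal: we give a five-armed example with a Stein filling which is not a Milnor fiber of any singularity having the same link.
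\end{abstract}

\maketitle

\section{Introduction}

\subsection{Lisca's conjecture and its extensions}
The link of a normal surface singularity carries a canonical contact structure, which depends only on its topology \cite{CNP}. The minimal resolution and the Milnor fibers of the smoothings are minimal symplectic fillings of it. Let us say that a singularity $X$ has \emph{property} (M) if every minimal symplectic filling of its link is diffeomorphic to the minimal resolution or to a Milnor fiber of $X$.

Lisca \cite{Li} classified the fillings of the links of cyclic quotient singularities and conjectured that they correspond to the smoothing components. N\'emethi and Popescu-Pampu \cite{NP} proved the conjecture, so these singularities have property (M). They asked for which other topological types singularity theory accounts for all the fillings.

The graphs of cyclic quotient singularities are chains. Here we treat stars. A singularity is \emph{of type} $(n,b)$, where $n\geq3$, if its minimal good resolution consists of a central rational curve of self-intersection $-b$ and of $n$ chains of rational curves attached to it. It need not be weighted homogeneous. It is rational with reduced fundamental cycle exactly when $b\geq n$.

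\subsection{The main results} We prove the following.

\medskip
$\bullet$ \emph{Assume that
\begin{equation}\label{range}
b\geq n+2,\qquad\text{or}\qquad b=n+1\leq6,\qquad\text{or}\qquad b=n\leq4 .
\end{equation}
If $X$ is any singularity of type $(n,b)$, then every minimal symplectic filling of its link is diffeomorphic to a Milnor fiber of $X$ (Theorem \ref{positive}).}

\medskip
$\bullet$ \emph{For every other pair $(n,b)$, some singularity of type $(n,b)$ fails to have property {\rm(M)} (Theorem \ref{main}).}

\medskip
$\bullet$ \emph{For every $n\geq5$ there is a graph of type $(n,n)$ whose link has a Stein filling which is not a Milnor fiber of any singularity with that graph (Theorem \ref{five}). For $n=5$ one may take the arms
\[
[2,2,2,6,3],\quad [2,2,2,6,3],\quad [2,2,2,2],\quad [2,2,2,2],\quad [2,2,2,2,2,2,2].
\]}

The decisive cases are $n=b=4$ and $n=b=5$. A filling can be closed up to a ruled $4$-manifold with $b$ sections. Four sections have a single cross-ratio, which is a map between surfaces. Such a map can be deformed to a branched covering, and then it is holomorphic. Five sections have two cross-ratios, and these cannot always be made holomorphic together.

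\subsection{Earlier work}
Property (M) is known for simple and simple elliptic singularities by Ohta and Ono \cite{OO1,OO2}. It is known for all quotient singularities by Park, Park, Shin and Urz\'ua \cite{PPSU}, who used the classification of Bhupal and Ono \cite{BO}.

For $b\geq n+1$, Starkston \cite{Sta} related the fillings to symplectic line arrangements. On this basis Choi and Park \cite{CP1,CP2} described the fillings for $n=3$, $b\geq4$ and for $b\geq n+2$, and compared them with rational blowdowns and with the smoothings of the weighted homogeneous singularity. Plamenevskaya and Starkston \cite[\S1]{PS} also observed that small arrangements give only Milnor fibers. In the range $b\geq n+1$ we follow the same approach, and what we add is that the conclusion holds for every analytic structure.

In the opposite direction, the first fillings of rational singularity links which are not Milnor fibers were found in \cite{PS}. The star-shaped examples there come from pseudo-line arrangements and have at least ten arms. For non-rational singularities see Baykur, N\'emethi and Plamenevskaya \cite{BNP}.

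Our proof uses two classical ideas. One is the deformation of surface maps to branched coverings, which goes back to Kneser and was developed by Edmonds \cite{Ed}. Orevkov \cite{Or} used branched coverings in a similar spirit for trigonal curves. The other is Pinkham's construction of smoothings of negative weight \cite{Pi2}.

\subsection{Organisation of the paper}
In \S\ref{gener} we describe the singularities and their caps. The positive result is proved in three steps, in \S\S\ref{ruled}--\ref{smoothings}. In \S\ref{invar} we extract from a filling some invariants which constrain the corresponding smoothings. They are applied in \S\ref{counter} to the counterexamples. The conclusions are collected in \S\ref{concl}.

\subsection{Conventions and notations}
Manifolds are oriented and diffeomorphisms preserve orientations. Symplectic fillings are strong fillings. We write $[x_1,\dots,x_s]=x_1-1/[x_2,\dots,x_s]$. The space of $b$-tuples of distinct complex numbers is denoted by $\Conf_b$. A \emph{configuration} in a $4$-manifold is a union of embedded closed oriented surfaces with only positive transverse double points. Its \emph{exterior} is the complement of an open regular neighborhood.

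\section{Generalities on star-shaped singularities}\label{gener}

\subsection{The dual configuration}
Fix a graph $\Gamma$ of type $(n,b)$. Except in \S\ref{nonrat} and \S\ref{concl} we assume that $b\geq n$. Let $-b_{i,1},\dots,-b_{i,s_i}$ be the weights of the $i$-th arm, read from the center, and write
\[
\frac{\alpha_i}{\beta_i}=[b_{i,1},\dots,b_{i,s_i}],\qquad
\frac{\alpha_i}{\alpha_i-\beta_i}=[a_{i,0},a_{i,1},\dots,a_{i,r_i}],
\]
with all entries at least $2$. For $n<i\leq b$ put $(\alpha_i,\beta_i)=(1,0)$, $r_i=0$ and $a_{i,0}=1$. Put $\delta_i=1-\beta_i/\alpha_i$ for all $i$.

The letter $D$ will always denote a star-shaped configuration of spheres of the following form. Its center $L$ has $L^2=0$. Its $b$ arms are chains $H_i,V_{i,1},\dots,V_{i,r_i}$, with $H_i$ meeting $L$, and with $H_i^2=-a_{i,0}$ and $V_{i,j}^2=-a_{i,j}$. We call $V_i=\bigcup_jV_{i,j}$ the $i$-th \emph{vertical chain}. It may be empty.

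\subsection{The analytic structures}\label{models}
Let $\Delta\subset\C$ be a small disc around $0$ and let $\gamma:\Delta\to\Conf_b$ be holomorphic. On $\Delta\times\PP^1$, with coordinates $(z,y)$, the functions $z$ and $y-\gamma_i(z)$ are local coordinates at $(0,\gamma_i(0))$. At each of these points perform the toric modification given by the minimal regular subdivision of the quadrant which contains the ray through $(\alpha_i-\beta_i,\alpha_i)$.

The fiber $z=0$ becomes a curve $E_0$ with $E_0^2=-b$. Let $H_i$ be the strict transform of the graph of $\gamma_i$. Going from $E_0$ to $H_i$ one meets the $i$-th arm of $\Gamma$, then a $(-1)$-curve, then $V_{i,r_i},\dots,V_{i,1}$. Contract the curves of $\Gamma$. We get a normal surface $Z_\gamma\to\Delta$ with one singular point. Let $X_\gamma$ be the complement in $Z_\gamma$ of the $H_i$ and the $V_i$.

\begin{lemma}\label{ring}
{\rm(a)} Every singularity with graph $\Gamma$ is the singularity of some $X_\gamma$.

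{\rm(b)} The surface $X_\gamma$ is affine over $\Delta$. Its algebra is the free $\OO_\Delta$-module with basis
\begin{equation}\label{basis}
1,\qquad z^{\lceil j/\delta_i\rceil}\,(y-\gamma_i(z))^{-j}\qquad(1\leq i\leq b,\ j\geq1).
\end{equation}
\end{lemma}

\begin{proof}
(a) We argue as for sandwiched singularities \cite{Sp}. By holomorphic plumbing, attach to a neighborhood of the exceptional divisor the $(-1)$-curves and the vertical chains. Take a transverse disc at the far end of each of the $b$ resulting chains. The enlarged divisor contracts to a smooth rational curve of self-intersection $0$, and such a curve has a neighborhood $\Delta\times\PP^1$. The discs meet components of multiplicity one of the fiber, so they become disjoint graphs. The sequence of contractions is inverse to the modification above.

(b) After contracting the vertical chains, $\sum H_i$ is ample over $\Delta$. So $X_\gamma$ is affine over $\Delta$. An element of its algebra is a meromorphic function on $\Delta\times\PP^1$ with poles only on the graphs. It has an expansion in partial fractions with coefficients in $\OO_\Delta$. The order along the $i$-th $(-1)$-curve is the monomial valuation with weights $(\alpha_i-\beta_i,\alpha_i)$. These orders are non-negative exactly on the span of \eqref{basis}.
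\end{proof}

If $\gamma$ is a constant $\lambda$, we perform the construction in $\PP^1\times\PP^1$ and put $L=\{z=\infty\}$. Then $Z_\lambda$ contains a configuration $D$. The surface $X_\lambda=Z_\lambda\setminus D$ is weighted homogeneous, with graded ring
\begin{equation}\label{graded}
A_\lambda=\bigoplus_{k\geq0}z^k\,H^0\Big(\PP^1,\OO\big(\textstyle\sum_i\lfloor k\delta_i\rfloor\,\lambda_i\big)\Big).
\end{equation}

\subsection{The cap}\label{cap}
Let $Y$ be the contact link of $\Gamma$. We use three known facts.

(i) The contact manifold $Y$ is planar \cite{Sch}. Hence each of its minimal symplectic fillings can be deformed to a Stein filling \cite{We}.

(ii) The divisor $D\subset Z_\lambda$ supports an ample divisor. Hence it has a regular neighborhood $U$ with a symplectic form which is exact on $U\setminus D$, and with concave boundary $Y$. Compare \cite{Sta}.

(iii) Suppose that $D$ is a configuration of symplectic spheres in a closed symplectic $4$-manifold. Then, after a deformation of the form, its exterior is a symplectic filling of $Y$. Indeed, the intersection form of $D$ is nondegenerate and not negative definite. Li and Mak \cite{LM} show that such a configuration acquires a concave neighborhood after a deformation, and that the contact boundary depends only on the weighted graph.

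\section{From Stein fillings to ruled pairs}\label{ruled}

\subsection{Ruled pairs} The following notion contains no symplectic form.

\begin{definition}
A \emph{ruled pair} is a closed $4$-manifold $M$ containing a configuration $D$, together with a smooth map $\pi:M\to S^2$ and a finite set $\Sigma\subset S^2$, such that:

(1) over $S^2\setminus\Sigma$ the map $\pi$ is a bundle of spheres, and $L$ is one of its fibers;

(2) the $H_i$ are sections of $\pi$;

(3) a neighborhood of $\Sigma$ and its preimage carry complex structures, inducing the given orientations, for which $\pi$ and the $H_i$ are holomorphic;

(4) the $V_{i,j}$ are components of fibers over $\Sigma$.

\noindent The pair is \emph{affine} if every component of every fiber meets $D$.
\end{definition}

The fibers over $\Sigma$ are degenerate fibers of a holomorphic ruling. Recall that such a fiber can be contracted onto any one of its components of multiplicity one, for instance onto the component met by a given section.

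\begin{proposition}\label{fill}
Every Stein filling of $Y$ is the exterior of $D$ in an affine ruled pair.
\end{proposition}

\begin{proof}
Glue the rescaled filling to $U$. We get a closed symplectic manifold $M\supset D$ whose form is exact on $M\setminus D$. Choose a tame almost complex structure $J$ for which $D$ is holomorphic. By McDuff's theorem \cite{McD}, the manifold $M$ is a blow-up of a ruled surface with fiber class $[L]$. By Gromov compactness, every point of $M$ lies on a connected $J$-holomorphic cycle $\Theta=\sum m_kC_k$ of class $[L]$.

Positivity of intersections with $L$ gives $\Theta\cdot C_k=L\cdot C_k=0$ for all $k$. It also shows that an irreducible curve $C$ with $C\cdot L=0$ which meets $\Theta$ is a component of $\Theta$. Hence the supports of two such cycles are equal or disjoint, and each vertical chain lies in one of them.

Let $K$ be the canonical class, so that $K\cdot\Theta=-2$. The adjunction inequality gives $p_a(C_k)\geq0$, with equality only for embedded spheres. If $\Theta$ is irreducible, it follows that $\Theta$ is a reduced embedded sphere. Otherwise all $C_k^2$ are negative, so a component $C$ with $K\cdot C<0$ is an embedded $(-1)$-sphere. Replace the other classes $C_k$ by $C_k+(C_k\cdot C)C$, and $K$ by $K-C$. This preserves the numerical properties just listed, and raises $p_a(C_k)$ by $\binom{C_k\cdot C}{2}$. By induction on the number of components, $\Theta$ is a tree of embedded spheres with normal crossings, whose weights and multiplicities are those of a degenerate fiber of a ruling. There are at most $b_2(M)$ reducible cycles, since each contains a class of negative square.

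After a small isotopy, the crossings of the union of $D$ and the reducible cycles are symplectically orthogonal \cite{Go}. A neighborhood of this union is then a symplectic plumbing of disc bundles. Hermitian connections which are flat near the crossings make it a K\"ahler surface. So we may choose $J$ again, keeping all these curves holomorphic, so that it is integrable near them. If new reducible cycles appear we repeat this step; by the bound above the process stops.

Now each reducible cycle contracts holomorphically to a rational curve of square $0$. It is therefore a fiber of a holomorphic ruling of its neighborhood. The irreducible cycles foliate the rest of $M$, by automatic transversality \cite{HLS}. Each cycle meets each $H_i$ once and transversally. Sending a cycle to its intersection with $H_1$ defines $\pi$. Finally, $M\setminus D$ contains no closed $J$-curve, by exactness.
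\end{proof}

\section{From ruled pairs to rational surfaces}\label{algebraic}

\subsection{Algebraic models} We need complex structures on a ruled pair for which the points $L\cap H_i$ can be prescribed and then moved freely.

\begin{definition}
An \emph{algebraic model} of $(M,D)$ at $\lambda\in\Conf_b$ is a holomorphic family $(M_\mu,D_\mu)$ of smooth rational surfaces with normal crossing divisors, parametrized by a neighborhood $\Lambda$ of $\lambda$, such that for all $\mu\in\Lambda$:

(1) $(M_\mu,D_\mu)$ is diffeomorphic to $(M,D)$;

(2) the curve $L$ with its points $L\cap H_i$ is isomorphic to $(\PP^1;\mu_1,\dots,\mu_b)$;

(3) every curve in $M_\mu$ meets $D_\mu$.
\end{definition}

\begin{proposition}\label{model}
If $(n,b)$ satisfies \eqref{range}, then every affine ruled pair has an algebraic model at every $\lambda\in\Conf_b$.
\end{proposition}

We will find a complex structure on a blow-down of $M$, and then restore the blow-ups by the following observation.

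\begin{lemma}\label{transport}
Let $C$ be a configuration in a $4$-manifold $N$, both being complex near a finite set $S$. Let $\Phi$ be a diffeomorphism from $(N,C)$ to a complex surface with a normal crossing divisor $(N',C')$, preserving the orientations of the components. Then every iterated blow-up of $N$ over $S$ is diffeomorphic to an iterated blow-up of $N'$, by a map which respects the exceptional curves and the strict transforms of the components of $C$. If $(N',C')$ varies in a holomorphic family of normal crossing pairs, the latter blow-up extends to the nearby members.
\end{lemma}

\begin{proof}
At a point of $S$ and at its image, choose holomorphic coordinates in which the branches of the configurations are axes. The group of germs of diffeomorphisms preserving these oriented axes is connected. So $\Phi$ is isotopic, as a map of pairs, to a diffeomorphism which is holomorphic near $S$, and this one lifts to the blow-ups. In a family, each successive center extends to a section lying in the same stratum of the total transform.
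\end{proof}

\subsection{Maps of the sphere}
The next lemma is a special case of the results of \cite{Ed}. We include the short proof.

\begin{lemma}\label{kneser}
Let $R:S^2\to\PP^1$ be smooth, and suppose that $\Sigma_0=R^{-1}\{0,1,\infty\}$ is finite and non-empty. Suppose that $R$ is holomorphic near $\Sigma_0$, in positively oriented charts. Then $R$ is homotopic to an orientation-preserving branched covering, by a homotopy which is constant near $\Sigma_0$ and creates no new preimage of $0$, $1$ or $\infty$.
\end{lemma}

\begin{proof}
Let $Q$ be the complement of three small open discs around $0,1,\infty$. Then $B=R^{-1}(Q)$ is a connected planar surface, and $R$ is an orientation-preserving covering near $\partial B$. All homotopies will be constant near $\partial B$. Choose two disjoint arcs which cut $Q$ into a disc $Q'$, and make $R$ transverse to them. Their preimage consists of arcs and circles. Since $R$ preserves the orientation near $\partial B$, the two ends of each arc of the preimage have different images. So we may assume that $R$ is an orientation-preserving local diffeomorphism along these arcs.

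Cut $B$ along the preimage. Each piece is mapped to $Q'$. A boundary component of a piece is either a copy of one of the circles, or a polygon which covers $\partial Q'$ with positive degree. Suppose that there are circles. As $B$ is connected, some piece has boundary components of both kinds. In this piece the circle is mapped into one side of $Q'$, and some edge of the polygon is mapped onto the same side. Join the circle to that edge by an embedded path in the piece. Since $Q'$ is a disc, the image of the path can be pushed into that side, and then across it. This homotopy replaces the circle and the arc by their band sum, which is an arc. Repeating this, we remove all the circles.

Now each piece is a connected planar surface whose boundary components cover $\partial Q'$ with degrees $d_1,\dots,d_m>0$. This covering extends to a branched covering of $Q'$. Indeed, a model is the restriction of $\sum_j(w-w_j)^{-d_j}$ to the preimage of a large disc. The extension is homotopic to $R$ relative to the boundary, because $Q'$ is contractible. Choosing the extensions to agree with $R$ near the boundaries, we get a smooth branched covering.
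\end{proof}

\subsection{Proof of Proposition \ref{model} for $b\leq4$}
Choose complex structures on the fibers over $S^2\setminus\Sigma$, varying smoothly and equal to the given ones near $\Sigma$. Let $y$ be the fiberwise coordinate which takes the values $0,1,\infty$ on $H_1,H_2,H_3$. The map $(\pi,y)$ presents $M$ as an iterated blow-up of $S^2\times\PP^1$ over $\Sigma$. To see this, contract a singular fiber onto the component met by $H_3$. Since $H_1$ and $H_2$ are disjoint in $M$, the surface $M$ dominates the sequence of blow-ups which separates their images. That surface in turn dominates the model in which the three sections are disjoint.

If $b=3$, extend the complex structure near $\Sigma$ to all of $S^2$. Then $M$ becomes a rational surface and $D$ a divisor. A curve disjoint from $L$ is a component of a fiber, so it meets $D$. Thus the constant family is an algebraic model.

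Let $b=4$. The image of $H_4$ is the graph of a smooth map $R:S^2\to\PP^1$. It is holomorphic near $\Sigma$, and $\Sigma_0=R^{-1}\{0,1,\infty\}$ is contained in $\Sigma$. Let $N$ be obtained from $S^2\times\PP^1$ by performing only the blow-ups over $\Sigma_0$. Let $C\subset N$ be the union of the four sections and the fibers over $\Sigma$. Consider a homotopy of $R$ which is constant near $\Sigma_0$ and creates no new preimage of $0,1,\infty$. It extends to a fiberwise isotopy of $N$, so it does not change the diffeomorphism type of $(N,C)$. Let $c(\mu)$ be the image of $\mu_4$ under the M\"obius map sending $\mu_1,\mu_2,\mu_3$ to $0,1,\infty$.

If $\Sigma_0=\emptyset$, then $R$ is homotopic to a constant in $\PP^1\setminus\{0,1,\infty\}$. Taking this constant to be $c(\mu)$, we get a holomorphic family of pairs diffeomorphic to $(N,C)$.

If $\Sigma_0\neq\emptyset$, make $R$ a branched covering by Lemma \ref{kneser}. Compose it with a small diffeomorphism of $\PP^1$ supported near $c(\lambda)$, so that $c(\lambda)$ is a regular value not in $R(\Sigma)$. Give $S^2$ the complex structure pulled back by $R$. Near $\Sigma_0$ it agrees with the old one. Hence $N$ becomes a rational surface and $C$ a divisor. All regular fibers are isotopic relative to $C$. So we may take for $L$ the fiber over $R^{-1}(c(\mu))$, where $R^{-1}$ is a local branch of the inverse at $c(\lambda)$.

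In both cases Lemma \ref{transport} restores the remaining blow-ups. The singular fibers of $M_\mu$ correspond to those of $M$, so condition (3) holds as for $b=3$. \qed

\subsection{Proof of Proposition \ref{model} for $b\geq n+1$}
Here $H_b^2=-1$. Contract every singular fiber onto the component met by $H_b$. We get a sphere bundle $N$ which, together with its section $H_b$, is diffeomorphic to the Hirzebruch surface $\mathbb F_1$. The vertical chains are contracted. The images $\ell_1,\dots,\ell_{b-1}$ of the other sections miss $H_b$, so they have class $H_b+L$. We call such sections \emph{lines}. Any two of the $\ell_i$ meet exactly once, transversally and positively. A point on at least three of them will be called \emph{multiple}. One of the following holds.

(A) Some $\ell_i$ contains two points such that every other $\ell_j$ passes through one of them.

(B) There is at most one multiple point.

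\noindent Indeed, if $b\geq n+2$, then $\ell_{b-1}^2=1$ and $H_{b-1}^2=-1$. So at most two points of $\ell_{b-1}$ are blown up, and (A) holds. If $b\leq6$, there are at most five lines. Two multiple points must then lie on a common line and involve all the lines, which gives (A).

We draw two consequences. First, the lines can be ordered so that each passes through at most one intersection point of the earlier ones. In case (A) it suffices to begin with the distinguished line.

Second, the same incidences are realized by complex lines in $\C^2=\mathbb F_1\setminus(H_b\cup L)$ with arbitrary distinct slopes, and locally the realization depends holomorphically on the slopes. In case (A), draw the distinguished line, choose the two points on it and draw the other lines through them. In case (B), draw the lines through the multiple point and translate the others generically. We take as slopes the images of $\mu_1,\dots,\mu_{b-1}$ under $y\mapsto1/(y-\mu_b)$.

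It remains to connect our arrangement with the complex one for $\mu=\lambda$. Fix a complex structure on $S^2$ extending the given one near $\Sigma$. Choose a path $J_s$, $s\in[0,1]$, of almost complex structures on $N$ for which $\pi$ and $H_b$ are holomorphic. We require that $J_0$ be the given structure near the fibers over $\Sigma$ and make the $\ell_i$ holomorphic, and that $J_1$ be the structure of $\mathbb F_1$. All $J_s$ are tamed by a K\"ahler form of $\mathbb F_1$ plus a large multiple of the area form of the base.

By positivity of intersections, a reducible $J_s$-curve of class $H_b+L$ is the union of $H_b$ and a fiber. Hence two points of $N\setminus H_b$ in different fibers lie on a unique $J_s$-holomorphic line, which depends smoothly on the points and on $s$ \cite{Gr,HLS}.

We construct paths $\ell_i(s)$ of such lines with the prescribed ends, one after another, in the order chosen above. If $\ell_i$ must pass through an intersection point of earlier lines, it ranges over a copy of $\R^2$. Otherwise it ranges over a copy of $\R^4$. It must avoid the other intersection points of the earlier lines, and their points on $L$. These are finitely many conditions of real codimension two, so a generic path avoids them.

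We obtain a family of arrangements with constant incidences. After a small perturbation, the lines near each intersection point are complex linear in a chart depending smoothly on $s$. Blowing up these points gives a smooth family of configurations, whose ends are therefore diffeomorphic. The manifold $M$ is a further blow-up of the end $s=0$, and Lemma \ref{transport} gives the family $(M_\mu,D_\mu)$. A curve of $M_\mu$ which misses $L\cup H_b$ is contracted in $\mathbb F_1$. So it corresponds to a fiber component of $M$, and it meets $D_\mu$. \qed

\section{From rational surfaces to smoothings}\label{smoothings}

\subsection{The weighted homogeneous case, following Pinkham}\label{pinkham}
Let $(M_\mu,D_\mu)_{\mu\in\Lambda}$ be an algebraic model, with $\Lambda$ a small ball. We carry out the construction of \cite{Pi2} with parameters. The system $|L|$ is a pencil. So there is a function $z$ on $M_\mu$, holomorphic in $\mu$, with polar divisor $L$.

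Contract the $b$ arms of $D_\mu$. We get a projective surface $\overline M_\mu$ with cyclic quotient singularities and with $H^1(\OO)=0$. Let $\overline L$ be the image of $L$. Its pull-back has positive coefficients on all of $D_\mu$, and coefficient $\delta_i$ on $H_i$. Thus $\overline L^2=\sum\delta_i>0$. By condition (3) and Nakai's criterion, $\overline L$ is ample.

Along $\overline L$ the pair $(\overline M_\mu,\overline L)$ is locally toric. The map $f\mapsto(f/z^k)|_L$ gives exact sequences
\[
0\to\OO((k-1)\overline L)\to\OO(k\overline L)\to\OO_{\PP^1}\big(\textstyle\sum_i\lfloor k\delta_i\rfloor\,\mu_i\big)\to0 .
\]
For $k\geq0$ the last sheaf has non-negative degree. By induction $H^1(\OO(k\overline L))=0$, so the sequences are exact on global sections. Put
\[
\mathcal R_\mu=\bigoplus_{k\geq0}H^0(\overline M_\mu,\OO(k\overline L)),
\]
and denote by $t$ and $z$ the elements of degree one given by the functions $1$ and $z$. We have shown that $\mathcal R_\mu/(t)$ is the ring $A_\mu$ of \eqref{graded}. By ampleness, $\mathcal R_\mu/(t-1)$ is the ring of the affine surface $M_\mu\setminus D_\mu$.

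The graded pieces have constant dimensions, so they form vector bundles over $\Lambda$. Lift the elements \eqref{basis}, with $\gamma=\mu$, to homogeneous sections of these bundles. The lifts form a basis of the graded algebra over $\OO_\Lambda[z,t]$. The algebra is finitely generated, because its quotient by $t$ is. We obtain a flat map
\begin{equation}\label{flat}
(z,t,\mu):\X\longrightarrow\C\times\C\times\Lambda .
\end{equation}
The fiber of $\X$ over a given value of $(t,\mu)$ is $X_\mu$ if $t=0$, and is $M_\mu\setminus D_\mu$ if $t\neq0$. The group $\C^*$ acts on $\X$, with weights $1,1,0$ on $z,t,\mu$.

\subsection{Arbitrary analytic structures}
To reach the other singularities with graph $\Gamma$, we let the parameter $\mu$ depend on the coordinate $z$.

\begin{proposition}\label{smoothing}
Suppose that $(M,D)$ has an algebraic model at $\lambda$, and that $\gamma(0)=\lambda$. Then the singularity of $X_\gamma$ has a smoothing whose Milnor fiber is diffeomorphic to the exterior of $D$ in $M$.
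\end{proposition}

\begin{proof}
Let $\X_\gamma\subset\X$ be defined by $\mu=\gamma(z)$. It is obtained from \eqref{flat} by base change, so it is flat over the $(z,t)$-plane, and hence over the $t$-line. The algebra of its fiber $t=0$ is obtained by substituting $\gamma(z)$ for $\mu$ in the basis of $A_\mu$. By Lemma \ref{ring}(b), this fiber is $X_\gamma$.

Embed $\X$ equivariantly in $\C^N\times\C\times\Lambda$ by homogeneous functions $x_1,\dots,x_N$ of positive weights $w_k$, together with $t$ and $\mu$. Let $w$ be a common multiple of the weights, and put $\rho=(\sum|x_k|^{2w/w_k})^{1/2w}$. For $0<t\ll\epsilon\ll1$ and $s\in[0,1]$ consider
\[
F_s=\{(x,t,\mu)\in\X\ :\ \mu=\gamma(sz),\ \rho(x)\leq\epsilon\}.
\]
We claim that these sets form a smooth family of compact manifolds with boundary.

At a point of $F_s$ put $r=\max(\rho,t)\leq\epsilon$, and act by $1/r\in\C^*$. The point is carried to the set $\{\max(\rho,|t|)=1\}$, which is proper over $\Lambda$, and the equation becomes $\mu=\gamma(rsz)$. For small $\epsilon$ this equation is uniformly $C^1$-close to $\mu=\lambda$. Along that set $(t,\mu)$ is a submersion, because it is flat with smooth fibers there. Where $|t|$ is small, $(t,\mu,\rho)$ is a submersion too, because $\rho$ is homogeneous and so has no critical point on $X_\lambda$ away from the vertex. Both properties persist under the small change of equation. This proves the claim.

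Thus $\X_\gamma$ is a smoothing. Its Milnor fiber is $F_1$, since Milnor fibers may be computed with $\rho$ in place of the Euclidean norm \cite[Chapter 2]{Lo}. By Ehresmann's theorem, $F_1$ is diffeomorphic to $F_0$. The action of $1/t$ identifies $F_0$ with the subset $\{\rho\leq\epsilon/t\}$ of $M_\lambda\setminus D_\lambda$. For large $\epsilon/t$ this is the exterior of $D_\lambda$ \cite{Du}.
\end{proof}

\begin{theorem}\label{positive}
Let $X$ be a singularity of type $(n,b)$, where $(n,b)$ satisfies \eqref{range}. Then every minimal symplectic filling of its link is diffeomorphic to a Milnor fiber of $X$.
\end{theorem}

\begin{proof}
By \S\ref{cap}(i) we may assume that the filling is Stein. By Proposition \ref{fill} it is the exterior of $D$ in an affine ruled pair. Write $X$ as the singularity of some $X_\gamma$, by Lemma \ref{ring}(a). Proposition \ref{model} gives an algebraic model at $\gamma(0)$, and Proposition \ref{smoothing} gives the smoothing.
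\end{proof}

\section{Invariants of ruled pairs}\label{invar}

\subsection{Exceptional classes}\label{exc}
Let $(M,D)$ be a ruled pair. Choose one of the sections $H_i$ and call it the \emph{root}. Contract each singular fiber onto the component met by the root. Let $\E\subset H_2(M)$ be the set of total transforms of the exceptional curves. It is an orthogonal basis, made of classes of square $-1$, of the orthogonal complement of $L$ and the root. So it is determined up to signs by the lattice $H_2(M)$ and the classes of the components of $D$.

For $e\in\E$, let $p(e)\in\Sigma$ be the point under it, and put $I(e)=\{i: e\cdot H_i\neq0\}$. This is the set of sections passing through the corresponding center. Over a disc on which $\pi$ and the sections are holomorphic, choose a fiber coordinate on the contracted surface which puts the root at infinity. The other sections become graphs of holomorphic functions $f_i$. The following facts are immediate, the first being Noether's formula.

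\smallskip
(a) The divisor of $f_i-f_j$ is the sum of the points $p(e)$ with $i,j\in I(e)$.

(b) If $p(e)=p(e')$, then $I(e)$ and $I(e')$ are nested or disjoint.

(c) If $e\cdot V_{i,j}\neq0$ for some $j$, then $p(e)$ is the point under the chain $V_i$.

(d) If no $I(e)$ is empty, then the exterior of $D$ carries no class of square $-1$.

\begin{lemma}\label{lattice}
Let $n\geq5$, and let $(M,D)$ and $(M',D')$ be ruled pairs for $\Gamma$ with diffeomorphic exteriors. After permuting some equal arms among the first $n$ arms of $D'$, there is an isometry $H_2(M)\to H_2(M')$ taking the class of each component of $D$ to that of the corresponding component of $D'$.
\end{lemma}

\begin{proof}
We use the closing argument of \cite[\S9]{NP}. Let $W$ be the exterior of $D$. Since $Y$ is a rational homology sphere, $H_2(M)$ is the kernel of
\[
H_2(W,\partial W)\oplus H_2(U,\partial U)\longrightarrow H_1(Y),
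\]
and its form is the restriction of the sum of the two rational intersection forms. The basis of $H_2(U,\partial U)$ dual to the components of $D$ is sent to their meridians.

The given diffeomorphism restricts to a diffeomorphism of $Y$. As $n\geq5$, the latter is isotopic to one which preserves the Seifert fibration \cite{Wal}. It permutes exceptional fibers with equal invariants, and it preserves or reverses the orientations of all fibers together. The meridians of $L$ and of the $H_i$ with $i>n$ are homologous to the general fiber. For $i\leq n$, the meridians along the $i$-th arm are homologous to multiples of the $i$-th exceptional fiber, with coefficients determined by the arm. So the meridians are matched up to the permutation and a common sign. The sign is absorbed by multiplying $H_2(W,\partial W)$ by $-1$.
\end{proof}

\subsection{The ruled pair of a smoothing}
Smoothings need not be of negative weight, so we cannot expect all of $D$ to be holomorphic. The following weaker statement is enough.

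\begin{proposition}\label{converse}
Consider any smoothing of the singularity of $X_\gamma$, with parameter $t$. After shrinking $\Delta$, there are ruled pairs $(M_t,D_t)$ over $\PP^1$, for small $t\neq0$, with the following properties.

{\rm(1)} The exterior of $D_t$ is the Milnor fiber.

{\rm(2)} The ruling and the sections are holomorphic over $\Delta$, and the sets $\Sigma_t$ tend to $\{0\}$ as $t\to0$.

{\rm(3)} The cross-ratios of the sections converge to those of the $\gamma_i(z)$, uniformly on compact subsets of $\Delta\setminus\{0\}$.
\end{proposition}

\begin{proof}
Perform the blow-ups and the contraction of \S\ref{models} in $\PP^1\times\PP^1$. We get a compact surface $\pi:Z\to\PP^1$ containing $L$ and the vertical chains. The $H_i$ are defined only over $\Delta$. Let $\mathcal T$ be the sheaf of vector fields tangent to $L\cup\bigcup V_i$. Its restriction to a general fiber is $\OO(2)\oplus\OO$. So $R^1\pi_*\mathcal T$ has finite support, and $H^2(Z,\mathcal T)=0$.

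This group contains the local-to-global obstructions to deforming $Z$ together with $L\cup\bigcup V_i$; compare \cite[(6.4)]{Wa}. Hence the smoothing is induced by a deformation $M_t$ of $Z$ in which these curves persist. The map $\pi$ extends, because $H^1(Z,\OO(L))=0$. It is a submersion along the $H_i$, so these extend to disjoint holomorphic sections over a smaller disc. This gives (2) and (3).

In $Z$, extend the $H_i$ to disjoint smooth sections over $\PP^1$ by interpolating between $\gamma$ and the constant $\gamma(0)$. As in the constant case, the exterior of the resulting configuration $D$ is a conical neighborhood of the singular point. Away from that point the deformation is differentiably trivial. So $D$ deforms to a configuration $D_t$ containing the holomorphic discs just constructed, and (1) holds.
\end{proof}

\section{Fillings which are not Milnor fibers}\label{counter}

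\subsection{The case $b=n\geq5$}
The equations $w^5=1$ and $w^2=1$ have only one common solution. We bend the second function so that there are two.

Choose a smooth function $\varphi$ on $\R/2\pi\Z$, supported in $(0,4\pi/3)$ and locally constant near the multiples of $2\pi/5$, with $|\varphi'|<1$ and $\varphi(4\pi/5)=2\pi/5$. Choose a cut-off function $\chi$ supported in $(1/2,2)$ and equal to $1$ near $1$. Define maps $\PP^1\to\PP^1$ by
\[
u(w)=w^5,\qquad v(w)=w^2\exp\big(i\,\chi(|w|)\,\varphi(\arg w)\big).
\]
In $\PP^1\times\PP^1$ consider the graphs of $0,\infty,1,u,v$. We use these five symbols as labels for the sections.

Over $\C^*$ the graphs can meet only where $w=e^{i\theta}$. The functions $2\theta+\varphi(\theta)$ and $3\theta-\varphi(\theta)$ are strictly increasing. Hence $v=1$ exactly for $\theta=0,4\pi/5$, and $u=v$ exactly for $\theta=0,4\pi/5,4\pi/3$. So the graphs of $1,u,v$ have two triple points and four double points over $\C^*$. Near the corresponding fibers they are holomorphic and pairwise transverse. Blow up these six points.

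At $(0,0)$ blow up five times along the graph of $0$, creating curves $E_1,\dots,E_5$. Then blow up the point where the graph of $v$ meets $E_2$, and the point where the graph of $u$ meets $E_5$. The curves $H_0,E_5,E_4,E_3,E_2,E_1$ now form a chain with weights
\[
-5,\ -2,\ -2,\ -2,\ -3,\ -2,
\]
disjoint from the other sections. Proceed symmetrically at $(\infty,\infty)$, along the graph of $\infty$. The remaining sections have
\[
H_1^2=0-5=-5,\qquad H_u^2=10-12-6=-8,\qquad H_v^2=4-6-3=-5 .
\]

Adding a general fiber $L$, we get a ruled pair $(M,D)$ for a graph of type $(5,5)$. Since $[5,2,2,2,3,2]=59/14$ and $59/45=[2,2,2,6,3]$, this is the graph given in the introduction. For $n>5$, add the graphs of $n-5$ general constants of large modulus, and blow up their intersections with the graphs of $u$ and $v$. This gives a ruled pair for a graph of type $(n,n)$. In all cases let $\Gamma_n$ be the graph and $W_n$ the exterior of $D$.

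\begin{theorem}\label{five}
For $n\geq5$, the manifold $W_n$ is a Stein filling of the link of $\Gamma_n$. It is not diffeomorphic to a Milnor fiber of any singularity with graph $\Gamma_n$.
\end{theorem}

\begin{proof}
All the graphs are symplectic for a product form with large area on the first factor, and they are holomorphic near the centers of the blow-ups. So $D$ is symplectic, and $W_n$ is a filling by \S\ref{cap}(iii). Take $H_\infty$ as the root. Disregarding the additional constants, the sets $I(e)$ over $w=0$ and $w=\infty$ are
\[
\begin{array}{ll}
\{0,u,v\}\ \text{twice},\ \ \{0,u\}\ \text{three times},\ \ \{u\},\ \ \{v\}&\quad(w=0),\\[1mm]
\{0,1,v\}\ \text{three times},\ \ \{0,1\}\ \text{twice},\ \ \{u\},\ \ \{v\}&\quad(w=\infty).
\end{array}
\]
Each of these classes has non-zero intersection with some component of the vertical chain in its fiber. The other sets $I(e)$ are non-empty and do not contain the label $0$. Two of them, say $I(e')$ and $I(e'')$, are equal to $\{1,u,v\}$. By \S\ref{exc}(d) the filling is minimal, so it is Stein by \S\ref{cap}(i).

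Suppose that $W_n$ is a Milnor fiber of some $X_\gamma$. Take the pairs $(M_t,D_t)$ of Proposition \ref{converse}, and label their sections and exceptional classes by Lemma \ref{lattice}. On $\Delta$ consider the cross-ratios
\[
u_t=\frac{f_u-f_0}{f_1-f_0},\qquad v_t=\frac{f_v-f_0}{f_1-f_0}.
\]
Away from $0$ they converge to holomorphic functions $u_0,v_0$ on $\Delta$ which omit the values $0$ and $1$.

By \S\ref{exc}(c), the classes of the first row above lie over a single point $p_t$, and those of the second row over a single point $q_t$. By \S\ref{exc}(b), the points $p_t$ and $q_t$ differ from each other and from $p(e')$ and $p(e'')$. By \S\ref{exc}(a),
\[
\dv u_t=5(p_t-q_t),\qquad \dv v_t=2(p_t-q_t),
\]
and both $u_t-1$ and $v_t-1$ vanish on the divisor $p(e')+p(e'')$.

Put $g_t=u_t/v_t^2$. Then $\dv g_t=p_t-q_t$, and $g_t-1$ also vanishes on $p(e')+p(e'')$. The function $v_t/g_t^2$ is holomorphic on $\Delta$. By the maximum principle it converges to $v_0/g_0^2$ uniformly near $0$. It takes the value $1$ at $p(e')$, which tends to $0$. Hence $g_0(0)^2=v_0(0)\neq1$, and so $g_0(0)\neq1$.

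Therefore $g_0-1$ has winding number zero along a small circle around $0$, and so does $g_t-1$ for small $t$. But inside this circle $g_t-1$ has one simple pole and at least two zeros, counted with multiplicity. This is a contradiction.
\end{proof}

\subsection{The case $b=n+1\geq7$}
Here the obstruction depends on the analytic structure. It comes from the complete quadrangle, whose effect on smoothing components was noticed by de Jong and van Straten \cite{JS}.

\begin{proposition}\label{six}
For $n\geq6$, some weighted homogeneous singularity of type $(n,n+1)$ has a Stein filling of its link which is not one of its Milnor fibers.
\end{proposition}

\begin{proof}
In $\C^2=\mathbb F_1\setminus(H_b\cup L)$ take the six lines joining four general points, and $n-6$ further general lines. Blow up all the intersection points. Each line contains at least three of them, so we get a ruled pair for a graph of type $(n,n+1)$. As before, the exterior $W$ of $D$ is a Stein filling.

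Up to translations and dilations, four points depend on five parameters. So the slopes of the six lines joining them lie in a proper Zariski closed subset $T\subset\C^6$, invariant under affine changes of the slope coordinate. Choose $\lambda$ so that, once $\lambda_b$ is sent to infinity, no ordered six of the other $\lambda_i$ form a point of $T$.

Suppose that $W$ is a Milnor fiber of $X_\lambda$. Apply Proposition \ref{converse} and Lemma \ref{lattice}, with root $H_b$. Each difference $f_i-f_j$ has a single simple zero. After a fiberwise affine change of coordinate, $f_1=0$ and $f_2=z-p_t$, with $p_t\to0$. Each $f_j/f_2$ is a cross-ratio. By the maximum principle $f_j$ converges near $0$ to $s_jz$, where $s_j$ is the corresponding cross-ratio of $\lambda$.

The four classes with $\#I(e)=3$ give four points tending to the origin. They lie in different fibers by \S\ref{exc}(b), and any two of them lie on one of the graphs. So the slopes of the six chords joining them converge to six of the $s_j$. These six numbers form a point of $T$, against the choice of $\lambda$.
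\end{proof}

\subsection{The case $b<n$}\label{nonrat}
Here there are non-rational singularities, and a familiar argument applies; compare \cite{BNP}.

\begin{proposition}\label{small}
If $1\leq b<n$, there is a graph of type $(n,b)$ such that no singularity with this graph has property {\rm(M)}.
\end{proposition}

\begin{proof}
Take all the arms equal to $[2,4]$ if $b=n-1$, and to $[n+1,4]$ if $b\leq n-2$. Then $\sum\beta_i/\alpha_i<b$, so the graph is negative definite. For a weighted homogeneous singularity with this graph, \cite{Pi1} gives
\[
p_g=\sum_{k\geq0}\max\Big(0,\ \sum_{i=1}^n\lceil k\beta_i/\alpha_i\rceil-kb-1\Big).
\]
The term $k=2$ is positive in the first case, and the term $k=1$ in the second. Since rationality depends only on the graph, $p_g>0$ for every analytic structure. The intersection form of a Milnor fiber satisfies $\mu_0+\mu_+=2p_g$ \cite{Ste}, so it is not negative definite.

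The minimal resolution contains a smooth rational $(-4)$-curve. Blow it down rationally, by taking the symplectic sum with $\PP^2$ along a conic \cite{Go}, and pass to a minimal model. We get a negative definite minimal filling whose second Betti number is smaller than that of the minimal resolution.
\end{proof}

\section{Final conclusions}\label{concl}

\subsection{The classification}
The minimal resolution of a rational singularity is diffeomorphic to the Milnor fiber of its Artin component. So the fillings of Theorem \ref{five} and Proposition \ref{six} violate property (M). Together with Theorem \ref{positive} and Proposition \ref{small}, this proves:

\begin{theorem}\label{main}
Let $n\geq3$ and $b\geq1$. All singularities of type $(n,b)$ have property {\rm(M)} if and only if $b\geq n+2$, or $b=n+1\leq6$, or $b=n\leq4$.
\end{theorem}

\begin{corollary}
For $n\geq3$, the following statements about the star-shaped rational singularities with reduced fundamental cycle and $n$ arms are equivalent.

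{\rm(1)} For each of them, every Stein filling of the link is diffeomorphic to one of its Milnor fibers.

{\rm(2)} For each of them, every Stein filling of the link is diffeomorphic to a Milnor fiber of some normal singularity with the same link.

{\rm(3)} $n\leq4$.
\end{corollary}

\begin{corollary}
In the range \eqref{range}, the set of diffeomorphism types of the Milnor fibers of a singularity depends only on its resolution graph.
\end{corollary}

\subsection{What is not proved here}
Our statements are up to diffeomorphism. We do not claim that different smoothing components have different Milnor fibers, which \cite{NP} proves for cyclic quotients once an order is fixed on the link. For $b=n+1\geq7$ our counterexamples concern a fixed analytic structure, and for $b=n-1$ they are not rational. Finally, we do not know whether property (M) holds for all rational singularities with reduced fundamental cycle whose graph has four ends and two nodes.

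\end{document}
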